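\documentclass{amsart}
\title{A short construction of dense ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\p}{\mathcal{P}}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}

\begin{document}

\begin{abstract}
We give a short proof of Eskew's theorem that almost-huge cardinals yield normal, fine, $\kappa$-complete, $\lambda$-dense ideals on $\p_\kappa(\lambda)$, where $\kappa$ is the successor of a regular cardinal. The dense family is given by an explicit formula.
\end{abstract}

\maketitle

Woodin obtained an $\omega_1$-dense ideal on $\omega_1$ from an almost-huge cardinal (see \cite{foreman}). Eskew \cite[Theorem 2.18]{eskew} extended this to $\p_\kappa(\lambda)$, for $\kappa=\mu^+$ with $\mu$ and $\lambda$ regular, by forcing with his anonymous collapse and then with any sufficiently well layered poset. He deduced that a single successor $\kappa$ can have such ideals for all regular $\lambda\geq\kappa$. We prove both results, the first for the same generic extensions and under weaker assumptions on the second poset.

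In \cite{eskew} one passes to a small extension $W$ of the intended model and lifts an almost-huge embedding $j:V\to M$ by constructing, inside $W$, filters that are generic over $M$. That construction rests on an isomorphism theorem for anonymous collapses, on forcing over an inner model without choice, and on an analysis of towers of measures which bounds the number of dense sets. Our observation is that the filters need not be in $W$. They can be added by $j(\kappa)$-closed forcing, and the ultrafilter that they induce can then be replaced by one in $W$, by an argument of Kunen \cite{kunen}. This removes all three ingredients. It also leaves us free to write the generic filter of $W$ into $j(X)$, where $X\subseteq\kappa$ is the set added by the anonymous collapse. Density, and the isomorphism type of the quotient algebra, can then be read off with no appeal to saturation or generic ultrapowers. For $\lambda=\kappa$, the dense family consists of the translates $\{\alpha:\alpha+\xi\in X\}$ of $X$.

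We retain from Woodin and Eskew the choice of $W$ and its comparison with a Levy extension, and from Magidor the use of partial master conditions (see \cite[Section 7.11]{foreman}). Prescribing the image of a generic object just above the critical point is a familiar device. A small generic filter is written into a Cohen set, for another purpose, in the coding conditions of Eskew and Hayut \cite{eh}.

A different line of work, begun by Shioya and described in \cite{comparing,eh}, replaces the anonymous collapse by a more explicit poset. The versions in \cite{comparing,eh} rely on a theory of continuous projections and inverse limits, none of which is needed here. They also give results that we do not claim, such as dense ideals on adjacent cardinals. For $\kappa=\omega_1$, Mohammadpour and Sargsyan \cite{ms} have recently obtained a global result from weaker hypotheses, using models of determinacy.

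\section{Preliminaries}

\subsection{Forcing}
Our general references are \cite{cummings} and \cite{jech}. Posets have a greatest element and need not be separative. A poset is \emph{$\kappa$-closed} if its descending sequences of length ${<}\kappa$ have lower bounds, and a set of conditions is \emph{centered} if its finite subsets have lower bounds. We write $\mathcal B(\mathbb P)$ for the boolean completion of $\mathbb P$ and $\add(\kappa)$ for the tree $2^{<\kappa}$, and we identify sets with their characteristic functions. For a set $J$ of ordinals, $\col(\mu,J)$ is the ${<}\mu$-support product of the collapses $\col(\mu,\alpha)$ for $\alpha\in J$. As usual, we speak as if generic filters were always available.

Let $\mathbb Q$ be a suborder of $\mathbb P$ with the same incompatibility relation. A \emph{reduction} of $p\in\mathbb P$ is an $r\in\mathbb Q$ all of whose extensions in $\mathbb Q$ are compatible with $p$. We call $\mathbb Q$ \emph{regular} if every $p$ has a reduction. In that case, for any generic $H\subseteq\mathbb P$, the set $H\cap\mathbb Q$ is a $\mathbb Q$-generic filter containing a reduction of each member of $H$. In particular, a finite subset of $\mathbb Q$ with a lower bound in $\mathbb P$ has one in $\mathbb Q$. Moreover, $H$ is generic over $V[H\cap\mathbb Q]$ for the poset $\mathbb P/(H\cap\mathbb Q)$ of conditions compatible with every member of $H\cap\mathbb Q$.

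We include the usual proof of the following classical fact, since we need it without separativity (compare \cite{eh}).

\begin{lemma}[McAloon]\label{mcaloon}
Let $\mu$ be regular, and let $\mathbb E$ be a $\mu$-closed poset of size $\gamma>\mu$ that forces $|\gamma|=\mu$. Then $\mathbb E$ has a dense subset isomorphic to the tree of sequences from $\gamma$ of successor length ${<}\mu$. In particular, $\gamma^{<\mu}=\gamma$.
\end{lemma}

\begin{proof}
Since $\gamma$ is collapsed, there is an antichain of size $\gamma$ below every condition. Let $\dot f$ name a surjection from $\mu$ onto the generic filter. For $i<\mu$, the set $D_i$ of $t$ such that $t\Vdash\dot f(i)=p$ for some $p\geq t$ is dense and open. We choose maximal antichains $T_i\subseteq D_i$, each refining the earlier ones. For each branch through $\langle T_k:k<i\rangle$, take an antichain of size $\gamma$ that is maximal among the lower bounds of the branch in $D_i$. Let $T_i$ be the union of these antichains. It is maximal because, by $\mu$-closure, every condition extends to a lower bound of some branch.

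The tree $\bigcup_iT_i$ has the required shape. Given $p$, some condition forces $\dot f(i)=p$ for some $i$, and any $t\in T_i$ compatible with that condition lies below $p$. So the tree is dense.
\end{proof}

\subsection{Ideals}
An ideal $I$ on $Z$ is \emph{$\lambda$-dense} if $\p(Z)/I$ has a dense subset of size at most $\lambda$. Let $N$ be a transitive model of ZFC and let $Z=\p_\kappa(\lambda)^N$. An \emph{$N$-measure} is an ultrafilter on the algebra $\p(Z)^N$ that contains $\{z:\xi\in z\}$ for every $\xi<\lambda$, and is closed under intersections of ${<}\kappa$-sequences in $N$ and diagonal intersections of $\lambda$-sequences in $N$.

The next lemma isolates the argument of Kunen mentioned above.

\begin{lemma}\label{descent}
Let $N\subseteq W$ be transitive models of ZFC. Suppose that in $W$, $\delta>\lambda$ is regular, $|\p(Z)^N|\leq\delta$, and $F\subseteq\p(Z)^N$. If some $\delta$-closed forcing extension of $W$ has an $N$-measure containing $F$, then so does $W$.
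\end{lemma}

\begin{proof}
Work in $W$. Let $s$ force that $\dot U$ is such a measure, and list $\p(Z)^N$ as $\langle S_i:i<\delta\rangle$. Choose a descending sequence $\langle s_i:i<\delta\rangle$ below $s$ such that $s_i$ decides whether $S_i\in\dot U$, and put $U=\{S_i:s_i\Vdash S_i\in\dot U\}$. On any $\lambda$ many sets, a single $s_i$ forces $\dot U$ to agree with $U$. Each instance of the requirements on $U$ involves at most $\lambda$ sets, so $U$ satisfies them all.
\end{proof}

\subsection{Elementary embeddings}
A cardinal $\kappa$ is \emph{almost-huge with target $\delta$} if it is the critical point of an elementary $j:V\to M$, with $M$ transitive, $j(\kappa)=\delta$ and $M^{<\delta}\subseteq M$. Then $\delta$ is inaccessible and $V_\delta\subseteq M$. This property of $\kappa$ and $\delta$ is first-order: it is equivalent to the existence of an almost-huge tower of height $\delta$, the hypothesis used in \cite{eskew} (see \cite[Theorem 24.11]{kanamori}). If $\kappa$ has arbitrarily large targets, it is \emph{super-almost-huge}.

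We use Silver's criterion \cite{cummings}: if $G$ is $\mathbb P$-generic over $V$, $G'$ is $j(\mathbb P)$-generic over $M$, and $j[G]\subseteq G'$, then $\tau^G\mapsto j(\tau)^{G'}$ is an elementary embedding of $V[G]$ into $M[G']$ extending $j$.

\section{Dense ideals from almost-huge cardinals}

Throughout this section, $\mu<\kappa\leq\lambda<\delta$ are regular and $\delta$ is inaccessible.

\subsection{Layers and Levy extensions}

\begin{definition}
A poset $\mathbb P$ is \emph{$(\kappa,\delta)$-suitable} if:
\begin{enumerate}[(1)]
\item $\mathbb P$ is $\delta$-c.c.\ and is the union of an increasing sequence $\langle\mathbb Q_\alpha:\alpha<\delta\rangle$ of regular suborders of size ${<}\delta$, called \emph{layers};
\item every centered subset of $\mathbb P$ of size ${<}\kappa$ has an infimum.
\end{enumerate}
\end{definition}

The basic example is $\col(\lambda,{<}\delta)$. For generic $H\subseteq\mathbb P$, write $H_\alpha=H\cap\mathbb Q_\alpha$. By (1), every subset of $V$ of size ${<}\delta$ in $V[H]$ belongs to some $V[H_\alpha]$. By (2), $\mathbb P$ is $\kappa$-closed, and:
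\begin{itemize}
\item[$(*)$] If every term of a descending sequence of length ${<}\kappa$ is compatible with $q$, then so is its infimum.
\end{itemize}
Indeed, the terms together with $q$ form a centered set.

The next two statements serve only to reach the generality of \cite{eskew}. For $\col(\lambda,{<}\delta)$ they can be skipped, by taking as layers $\{1\}$ and the posets $\col(\lambda,{\leq}\gamma)$ with $\lambda<\gamma=\gamma^{<\lambda}<\delta$.

The definition of a \emph{$(\kappa,\delta)$-very nicely layered} poset $\mathbb P$ in \cite{eskew} includes the following requirements. There is an increasing sequence $\langle\mathbb Q_\alpha:\alpha<\delta\rangle$ of $\kappa$-closed regular suborders of size ${<}\delta$. Every name for a $\kappa$-sequence of ordinals is equivalent to a $\mathbb Q_\alpha$-name for some $\alpha$. Sets of size ${<}\kappa$ that have lower bounds have infima. Finally, there are projections $\mathbb P\to\mathbb Q_\alpha$ that fix $\mathbb Q_\alpha$ pointwise and commute with infima.

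\begin{proposition}\label{nice}
If $\mathbb P$ is $(\kappa,\delta)$-very nicely layered, then $\bigcup_\alpha\mathbb Q_\alpha$ is $(\kappa,\delta)$-suitable and forcing equivalent to $\mathbb P$.
\end{proposition}

\begin{proof}
Let $E\subseteq\mathbb P$ be a maximal antichain. The member of $E$ in the generic filter has a $\mathbb Q_\alpha$-name for some $\alpha$, so each member of $E$ is forced into the generic filter by a condition in $\mathbb Q_\alpha$. It follows that $\mathbb P$ is $\delta$-c.c.\ and that $\bigcup_\alpha\mathbb Q_\alpha$ is dense in its separative quotient.

The projections show that each $\mathbb Q_\alpha$ is closed under existing infima. We check by induction on $|E|<\kappa$ that a centered $E\subseteq\mathbb Q_\alpha$ has a lower bound, and hence an infimum. This is trivial for finite $E$. Otherwise list $E$ in type $|E|$. The infima of the proper initial segments form a descending sequence in $\mathbb Q_\alpha$, which has a lower bound.
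\end{proof}

\begin{lemma}\label{layers}
Suppose $\mathbb P$ is $(\kappa,\delta)$-suitable and forces $\delta=\lambda^+$. Then the layers can be chosen so that $\mathbb Q_0=\{1\}$, and each $\mathbb Q_\alpha$ is closed under infima of centered sets of size ${<}\kappa$ and forces $|\mathbb Q_\alpha|\leq\lambda$.
\end{lemma}

\begin{proof}
Start with any layering. It suffices to enlarge a given layer to a regular suborder $\mathbb Q$ of size ${<}\delta$ with the last two properties, since a new layering can then be chosen recursively. By the chain condition, any set of size ${<}\delta$ is forced by some layer to have size at most $\lambda$. So above the given layer we may choose $\alpha_0<\alpha_1<\cdots$ such that $\mathbb Q_{\alpha_0}$ forces $\lambda^{<\kappa}=\lambda$ and $\mathbb Q_{\alpha_{n+1}}$ forces $|\mathbb Q_{\alpha_n}|\leq\lambda$. Let $S=\bigcup_n\mathbb Q_{\alpha_n}$, and let $\mathbb Q$ consist of the infima of centered subsets of $S$ of size ${<}\kappa$. Then $|\mathbb Q|<\delta$, and $\mathbb Q$ has the required closure. In particular, it has the same incompatibility relation as $\mathbb P$.

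Given $p\in\mathbb P$, choose $p=p_0\geq p_1\geq\cdots$ and reductions $r_n\in\mathbb Q_{\alpha_n}$ of $p_n$ with $p_{n+1}\leq r_n$. We claim that $r=\inf_nr_n$ is a reduction of $p$ to $\mathbb Q$. Suppose $\inf E\leq r$, where $E\subseteq S$ and $|E|<\kappa$. A finite subset of $E$ lies in some $\mathbb Q_{\alpha_n}$, and has a lower bound there that extends $r_n$ and is therefore compatible with $p$. Thus $E\cup\{p\}$ is centered, and $\inf E$ is compatible with $p$.

So $\mathbb Q$ is regular. It adds generics for all the $\mathbb Q_{\alpha_n}$ and adds no ${<}\kappa$-sequences. Hence it forces $|S|\leq\lambda$ and $|\mathbb Q|\leq\lambda^{<\kappa}=\lambda$.
\end{proof}

The comparison with a Levy extension, which corresponds to \cite[Lemma 2.8]{eskew}, will be needed only for chains of length $\omega$.

\begin{lemma}\label{levy}
Let $G\subseteq\col(\mu,{<}\kappa)$ be generic over $V$. Suppose that in some further extension we have a chain $V[G]=W_0\subseteq W_1\subseteq\cdots$ such that:
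\begin{enumerate}[(1)]
\item $W_{n+1}$ is a generic extension of $W_n$ by a poset which, in $W_n$, is $\mu$-closed, has size $\gamma_n$ with $\mu<\gamma_n<\delta$, and forces $|\gamma_n|=\mu$;
\item each ordinal below $\delta$ has size at most $\mu$ in some $W_n$.
\end{enumerate}
Then that extension contains a $V$-generic $G'\subseteq\col(\mu,{<}\delta)$ such that $G\subseteq G'$ and $(2^{<\delta})^{V[G']}=\bigcup_n(2^{<\delta})^{W_n}$.
\end{lemma}

\begin{proof}
The $\gamma_n$ are at least $\kappa$, strictly increasing, and cofinal in $\delta$. Let $J_0=[\kappa,\gamma_0]$ and $J_{n+1}=(\gamma_n,\gamma_{n+1}]$. The poset $\col(\mu,J_n)$ is the same in $V$ and $W_n$. In $W_n$ it has size $\gamma_n^{<\mu}=\gamma_n$, so Lemma~\ref{mcaloon} applies to it as well as to the poset in (1). Hence $W_{n+1}=W_n[g_n]$ for some $W_n$-generic $g_n\subseteq\col(\mu,J_n)$.

Let $G'\subseteq\col(\mu,{<}\delta)$ be the filter with components $G,g_0,g_1,\dots$. By the product lemma, its restriction to $\col(\mu,{\leq}\gamma_n)$ is generic over $V$ and generates $W_{n+1}$. By the $\delta$-c.c., every maximal antichain of $\col(\mu,{<}\delta)$, and every nice name for a bounded subset of $\delta$, involves only one of these initial segments. Both conclusions follow.
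\end{proof}

\subsubsection{The anonymous collapse}
Suppose a complete boolean algebra is completely generated by $\langle a_\xi:\xi<\eta\rangle$ in a ground model $M$. An $M$-generic filter $K$ respects complements and the sums in $M$. It can therefore be computed from $\{\xi:a_\xi\in K\}$, by recursion on the stages at which elements are generated (see \cite[Lemma 15.40]{jech}). Thus:
\begin{itemize}
\item[$(**)$] $K$ belongs to every transitive model of ZFC that includes $M$ and contains $\{\xi:a_\xi\in K\}$.
\end{itemize}

Let $\kappa$ be inaccessible. As in \cite{eskew}, put $B(\mu,\kappa)=\mathcal B(\col(\mu,{<}\kappa)*\add(\kappa))$, and let $\dot X$ name the subset of $\kappa$ added by the second step. The \emph{anonymous collapse} $A(\mu,\kappa)$ is the complete subalgebra generated by the values $\|\xi\in\dot X\|$ for $\xi<\kappa$. By $(**)$, a generic $K\subseteq A(\mu,\kappa)$ and the corresponding set $X$ satisfy $V[K]=V[X]$. Forcing further with $B(\mu,\kappa)/K$ gives $V[G][X]$, where $G*X$ is generic for the two-step iteration. By genericity, each element of $(2^{<\kappa})^{V[G]}$ occurs as a block of $X$. Therefore $\kappa=\mu^+$ in $V[X]$, as it is in $V[G][X]$.

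\subsection{Construction of the ideal}

In view of Proposition~\ref{nice}, the following contains \cite[Theorem 2.18]{eskew}.

\begin{theorem}\label{main}
Suppose $\kappa$ is almost-huge with target $\delta$, and $\mu<\kappa\leq\lambda<\delta$ are regular. Let $V[K]=V[X]$ be an extension by $A(\mu,\kappa)$. Suppose that in $V[X]$, $\mathbb P$ is $(\kappa,\delta)$-suitable and forces $\delta=\lambda^+$, and let $H\subseteq\mathbb P$ be generic over $V[X]$. Then in $V[X][H]$ there is a normal, fine, $\kappa$-complete ideal $I$ on $Z=\p_\kappa(\lambda)$ such that the sets
\[A_\xi=\{z\in Z:\ot(z\cap\kappa)+\ot(z\cap\xi)\in X\}\qquad(\xi<\lambda)\]
represent a dense subset of $\p(Z)/I$. In particular, $I$ is $\lambda$-dense. Furthermore, $\p(Z)/I\cong\mathcal B(\mathbb D)$, where $\mathbb D=B(\mu,\kappa)/K\times\col(\mu,\lambda)$.
\end{theorem}

\begin{proof}
Let $j:V\to M$ witness almost-hugeness with target $\delta$. Fix layers for $\mathbb P$ in $V[X]$ as in Lemma~\ref{layers}, and put $N=V[X][H]$. Since $\mathbb P$ is $\kappa$-closed, $Z$ belongs to $V[X]$, where it has size ${<}\delta$. So every $\lambda$-sequence of subsets of $Z$ in $N$ belongs to some $V[X][H_\alpha]$. As $\delta$ is inaccessible in each of these models, $|\p(Z)|\leq\delta$ in $N$.

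The poset $\mathbb D\in V[X]$ has size ${<}\delta$, so in $N$ we can list it as $\langle d_\xi:\xi<\lambda\rangle$. Let $\Gamma\subseteq\mathbb D$ be generic over $N$, and put
\[W=N[\Gamma],\qquad c=\{\xi<\lambda:d_\xi\in\Gamma\}.\]
Then $W$ is a $\delta$-c.c.\ extension of $V$ in which $\delta=\mu^+$. Our aim is to find in $W$ an $N$-measure containing
\[F=\{A_\xi:\xi\in c\}\cup\{Z\setminus A_\xi:\xi\in\lambda\setminus c\}.\]

\emph{Step 1: A Levy extension with the same $2^{<\delta}$ as $W$.}
Let $V'=V[X][\Gamma]$. Then $V'=V[G][X][C]$, where $G\subseteq\col(\mu,{<}\kappa)$ is generic over $V$ and $X\times C$ is generic over $V[G]$ for $\add(\kappa)\times\col(\mu,\lambda)$. In $V[G]$ the latter poset is $\mu$-closed and has size $\lambda^{<\mu}$, which it collapses to $\mu^{<\mu}=\mu$. By the product lemma, $W=V'[H]$ is a $\mathbb P$-generic extension of $V'$. Since $V'$ has no new ${<}\mu$-sequences of ordinals over $V$, the poset $\mathbb P$ is still $\mu$-closed in $V'$, and $W$ has no such new sequences either.

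For $\alpha<\beta$, the model $V'[H_\beta]$ is an extension of $V'[H_\alpha]$ by $\mathbb Q_\beta/H_\alpha$. This poset forces its own size to be at most $|\lambda|=\mu$. It is $\mu$-closed, because a descending sequence of length ${<}\mu$ belongs to $V[X]$, and its infimum stays in $\mathbb Q_\beta/H_\alpha$ by $(*)$. Also, every element of $(2^{<\delta})^W$ has a $\mathbb D$-name in some $V[X][H_\alpha]$, and so belongs to $V'[H_\alpha]$.

Pass to a generic extension $W^*$ of $W$ in which $\delta$ is countable. There choose $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$, so that the $\mu^+$ of $V'[H_{\alpha_n}]$ is collapsed in $V'[H_{\alpha_{n+1}}]$. Lemma~\ref{levy} applies to the chain
\[V[G]\subseteq V'\subseteq V'[H_{\alpha_1}]\subseteq V'[H_{\alpha_2}]\subseteq\cdots.\]
It gives a $V$-generic $G'\subseteq\col(\mu,{<}\delta)$ in $W^*$ such that $G\subseteq G'$ and
\[\add(\delta)^W=\add(\delta)^{V[G']}=\add(\delta)^{M[G']}.\]
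The last equality holds because the relevant nice names lie in $V_\delta\subseteq M$.

\medskip
\emph{Step 2: Lifting to $V[X]$ by $\delta$-closed forcing.}
The concatenation $X^\frown c$, of length $\kappa+\lambda$, is a condition in $\add(\delta)^W$. Let $Y$ extend it and be $\add(\delta)^W$-generic over $W^*$. Then $Y$ is generic over both $W$ and $M[G']$. The conditions in $G$ and the proper initial segments of $X$ are not moved, so two applications of Silver's criterion give $j:V[G][X]\to M[G'][Y]$ with $j(X)=Y$.

The filter $K'=j(K)$ is $j(A(\mu,\kappa))$-generic over $M$ and includes $j[K]$. By elementarity, it contains the $\xi$th generator of $j(A(\mu,\kappa))$ exactly when $\xi\in Y$. So $K'\in W[Y]$ by $(**)$, and the restriction
\[j:V[X]\to M[Y],\qquad \tau^K\mapsto j(\tau)^{K'},\]
is definable in $W[Y]$. We have no further use for $G'$ or $W^*$.

The model $M[Y]$ is closed under ${<}\delta$-sequences in $W[Y]$. To see this, let $x\in W[Y]$ be a set of ordinals of size ${<}\delta$. Then $x\in W$, and by the $\delta$-c.c.\ it is contained in a set of ordinals $y\in V$ of size ${<}\delta$. We have $y\in M$. The subset of $\ot(y)$ corresponding to $x$ occurs as a block of $Y$ by genericity, so $x\in M[Y]$.

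\medskip
\emph{Step 3: Lifting to each $V[X][H_\alpha]$ by $\delta$-closed forcing.}
In $W[Y]$, consider the suborder of $j(\mathbb P)$ given by
\[\mathbb R=\Big\{p\in\bigcup_{\alpha<\delta}j(\mathbb Q_\alpha):p\text{ is compatible with }j(q)\text{ for all }q\in H\Big\}.\]
A descending sequence in $\mathbb R$ of length ${<}\delta$ belongs to $M[Y]$ and is contained in one $j(\mathbb Q_\alpha)$. Its infimum is in $j(\mathbb Q_\alpha)$, and is in $\mathbb R$ by $(*)$ for $j(\mathbb P)$. Thus $\mathbb R$ is $\delta$-closed. Let $L\subseteq\mathbb R$ be generic over $W[Y]$. We claim that $L_\alpha=L\cap j(\mathbb Q_\alpha)$ is $j(\mathbb Q_\alpha)$-generic over $M[Y]$ and includes $j[H_\alpha]$.

Let $E\in M[Y]$ be a maximal antichain of $j(\mathbb Q_\alpha)$, and let $p\in\mathbb R$. Take $\beta\geq\alpha$ with $p\in j(\mathbb Q_\beta)$. The set $\{p\}\cup j[H_\beta]$ is centered and has size ${<}\delta$, so it belongs to $M[Y]$ and has an infimum in $j(\mathbb Q_\beta)$. Extend this infimum to some $p'\in j(\mathbb Q_\beta)$ below a member of $E$. Each $q\in H$ has a reduction $r\in H_\beta$ to $\mathbb Q_\beta$. Since $p'\leq j(r)$, elementarity shows that $p'$ is compatible with $j(q)$. Hence $p'\in\mathbb R$. By density, $L_\alpha$ meets $E$ and includes $j[H_\alpha]$. As $L_\alpha$ is upward closed in $j(\mathbb Q_\alpha)$ and its members are pairwise compatible, the claim follows.

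We obtain lifts $j_\alpha:V[X][H_\alpha]\to M[Y][L_\alpha]$ in $W[Y][L]$. They extend one another, since a $\mathbb Q_\alpha$-name is a $\mathbb Q_\beta$-name for $\beta>\alpha$.

\medskip
\emph{Step 4: The measure and the ideal.}
Note that $j[\lambda]\in j(Z)$. In $W[Y][L]$, let
\[U=\{A\in\p(Z)^N:j[\lambda]\in j_\alpha(A)\text{ for all sufficiently large }\alpha<\delta\}.\]
Every $\lambda$-sequence of subsets of $Z$ in $N$ is in the domain of some $j_\alpha$, so $U$ is an $N$-measure. For $\xi<\lambda$, the sets $j[\lambda]\cap j(\kappa)$ and $j[\lambda]\cap j(\xi)$ have order types $\kappa$ and $\xi$. Hence
\[A_\xi\in U\iff\kappa+\xi\in Y\iff\xi\in c,\]
so $F\subseteq U$. Applying Lemma~\ref{descent} first to $W[Y]$ and then to $W$, we find an $N$-measure containing $F$ in $W$.

Since $\Gamma$ was arbitrary, $N$ has a $\mathbb D$-name $\dot U$ for an $N$-measure such that $\|A_\xi\in\dot U\|=\|d_\xi\in\dot\Gamma\|$ for all $\xi<\lambda$. In $N$, define a boolean homomorphism $e:\p(Z)\to\mathcal B(\mathbb D)$ by $e(A)=\|A\in\dot U\|$. Its kernel $I$ is a proper, normal, fine, $\kappa$-complete ideal, because $\dot U$ names an $N$-measure. The induced embedding of $\p(Z)/I$ sends the classes $[A_\xi]$ onto the canonical dense subset of $\mathcal B(\mathbb D)$, so these classes are dense in $\p(Z)/I$. Finally, every element of $\mathcal B(\mathbb D)$ has the form $\sum_{\xi\in S}e(A_\xi)$ for some $S\subseteq\lambda$. This is the image of the diagonal union $\nabla_{\xi\in S}A_\xi$, so the embedding is onto.
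\end{proof}

\subsubsection{All regular $\lambda$ at once}
For the global result we use a product of collapses, an option mentioned in \cite{eskew}.

\begin{theorem}
Suppose $\kappa$ is super-almost-huge and $\mu<\kappa$ is regular. There is a class forcing extension, with no new ${<}\mu$-sequences of ordinals, in which $\kappa=\mu^+$ and $\p_\kappa(\lambda)$ carries a normal, fine, $\kappa$-complete, $\lambda$-dense ideal for every regular $\lambda\geq\kappa$.
\end{theorem}

\begin{proof}
Work in an extension $V[X]$ by $A(\mu,\kappa)$. Define $\lambda_i<\delta_i$ by recursion on the ordinals: $\lambda_i$ is the least regular cardinal that is at least $\kappa$ and at least $\delta_k$ for all $k<i$, and $\delta_i$ is the least target of $\kappa$ in $V$ above $\lambda_i$. Force with the Easton product of the posets $\col(\lambda_i,{<}\delta_i)$. This product is $\kappa$-closed, so it preserves $\kappa=\mu^+$ and adds no ${<}\mu$-sequences.

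For each $i$, the product factors as $\mathbb P_{\leq i}\times\mathbb P_{>i}$. Here $\mathbb P_{>i}$ is $\delta_i$-closed, and $\mathbb P_{\leq i}=\mathbb P_{<i}\times\col(\lambda_i,{<}\delta_i)$ with $|\mathbb P_{<i}|\leq 2^{\lambda_i}<\delta_i$. Thus $\mathbb P_{\leq i}$ is $(\kappa,\delta_i)$-suitable: it is $\delta_i$-c.c., it has the layers $\mathbb P_{<i}\times\col(\lambda_i,{<}\alpha)$, and infima are coordinatewise unions. By Easton's analysis of products with such factorizations (see \cite{cummings} and \cite[Chapter 15]{jech}), the final model satisfies ZFC and has the same ${<}\delta_i$-sequences of ordinals as the intermediate extension $N_i$ by $\mathbb P_{\leq i}$.

Let $\lambda\geq\kappa$ be regular in the final model, and let $i$ be least with $\lambda<\delta_i$. Then $\lambda\geq\lambda_i$, and since no cardinals remain between $\lambda_i$ and $\delta_i$, we have $\lambda=\lambda_i$. So $\delta_i=\lambda^+$ in $N_i$, and $\mathbb P_{\leq i}$ forces this by weak homogeneity. Theorem~\ref{main} gives the desired ideal in $N_i$. There $|\p_\kappa(\lambda)|<\delta_i$, so the rest of the product adds no elements of $\p_\kappa(\lambda)$ and no $\lambda$-sequences of its subsets. The ideal therefore keeps all its properties in the final model.
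\end{proof}

\end{document}
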